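\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[UKenglish]{babel}
\usepackage{a4wide}
\usepackage{thm-restate}
\usepackage{hyperref}
\usepackage[nameinlink]{cleveref}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\sel}{sel}
\newcommand{\AIP}{\ensuremath{\operatorname{AIP}}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vD}{\mathbf{D}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
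\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Symmetric vs.~functional PCSPs\\ beyond additivity and dependency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nakajima and \v{Z}ivn\'y proved that $\PCSP(\A,\B)$, with $\A$ symmetric and $\B$ functional, is tractable or NP-hard whenever its polymorphisms satisfy two conditions called additivity and dependency.

First, we prove a dichotomy without these conditions, assuming only that every element of $\A$ occurs in every relation of arity at least 2. This settles templates with one relation of any arity, previously known up to arity 4. The result follows from a dichotomy for all templates of \emph{bounded degree}. This class strictly contains the additive and dependent templates and requires neither symmetry nor functionality. Its tractable cases reduce to coset problems over finite nilpotent groups, and Abelian groups do not suffice.

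Second, we show that the assumption on $\A$ cannot be dropped without classifying all PCSPs: every PCSP is polynomial-time equivalent to one with $\A$ symmetric and $\B$ functional.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{promise constraint satisfaction problem} (PCSP) is given by two finite relational structures with a homomorphism $\A\to\B$~\cite{AGH17,BG21,BBKO21}. The problem $\PCSP(\A,\B)$ asks us to tell instances that map to $\A$ from instances that do not even map to $\B$. When $\A=\B$ this is the constraint satisfaction problem $\CSP(\A)$, which is always in P or NP-complete~\cite{Bulatov17,Zhuk20}.

For example, let $\A$ be the template of 1-in-3-SAT, and let $\B$ be the equation $x+y+z=1$ over $\Z_3$. Although $\CSP(\A)$ is NP-complete, Gaussian elimination solves $\PCSP(\A,\B)$. Here $\A$ is \emph{symmetric}: its relation is closed under permuting positions. Also, $\B$ is \emph{functional}: no two tuples of its relation differ in exactly one position. Linear hypergraphs give further examples of both properties.

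No dichotomy is known for PCSPs in general. There is one for symmetric Boolean templates~\cite{BG21,FKOS19}, and there are several for promise systems of equations~\cite{LZ24,LMZ25,Jamesson26}. Over arbitrary finite domains, Nakajima and \v{Z}ivn\'y~\cite{NZ24} studied symmetric $\A$ and functional $\B$. Their main theorem says that if $(\A,\B)$ is \emph{additive} and \emph{dependent}, then $\PCSP(\A,\B)$ is either NP-hard, or finitely tractable and solved by the affine integer programming relaxation ($\AIP$). They derived dichotomies for (i) Boolean $\A$, (ii) a single relation of arity at most 4, and (iii) $\A$ with a relation of arity at least 3 and diameter at most 1. To our knowledge these remain the most general results on symmetric vs.~functional templates. The recent work~\cite{NVZ26} also uses Abelian structure in symmetric relations, but its dichotomy concerns not-all-equal targets, which are not functional.

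\paragraph{Contributions.}
A relation on $A$ has \emph{full support} if every element of $A$ occurs in one of its tuples. Our main result replaces additivity and dependency by this condition on $\A$ alone.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $\A$ be symmetric and $\B$ be functional, with $\A\to\B$. Assume that every relation of $\A$ of arity at least 2 has full support. Then $\PCSP(\A,\B)$ is finitely tractable or NP-hard.
\end{restatable}

We deduce \Cref{thm:main} from a theorem about arbitrary templates. Informally, a template has \emph{bounded degree} if its polymorphisms, like low-degree polynomials, are determined by their values on any Hamming ball of a fixed radius. The precise definition is in \Cref{sec:degree}, and coset structures are defined in \Cref{sec:prelims}.

\begin{restatable}{theorem}{thmdegree}\label{thm:degree}
Let $(\A,\B)$ be a template of degree at most $d$. There is an integer $m$, depending only on $|A|$, $|B|$ and $d$, such that either the coset structure $\HH_{d,m}(\A)$ maps to $\B$, in which case $\PCSP(\A,\B)$ is finitely tractable, or $\PCSP(\A,\B)$ is NP-hard.
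\end{restatable}

These theorems have three corollaries. The first removes the bound on the arity in (ii).

\begin{restatable}{corollary}{corone}\label{cor:one}
Let $\A$ be symmetric and $\B$ be functional, with $\A\to\B$ and with a single relation of any arity. Then $\PCSP(\A,\B)$ is finitely tractable or NP-hard.
\end{restatable}

The second removes the bound on the diameter in (iii), and places no restriction on the other relations of the template.

\begin{restatable}{corollary}{corconn}\label{cor:conn}
Let $(\A,\B)$ be a template with a relation $R$ of arity at least 3 such that $R^\A$ is symmetric, has full support and forms a connected hypergraph, and $R^\B$ is functional. Then $\PCSP(\A,\B)$ is either finitely tractable and solved by $\AIP$, or NP-hard.
\end{restatable}

The third recovers the main theorem of~\cite{NZ24}.

\begin{restatable}{corollary}{corold}\label{cor:old}
Every additive and dependent template has bounded degree, and its PCSP is either finitely tractable and solved by $\AIP$, or NP-hard.
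\end{restatable}

The extension is strict in two ways. Dependency already fails for a connected relation of arity 5 (\Cref{ex:five}). Moreover, some tractable templates of bounded degree are not solved by $\AIP$ and need non-Abelian groups (\Cref{ex:dihedral}).

Our second result explains why \Cref{thm:main} has an assumption on supports.

\begin{restatable}{theorem}{thmuniv}\label{thm:univ}
Every PCSP is polynomial-time equivalent to some $\PCSP(\A,\B)$ with $\A$ and $\B$ symmetric and $\B$ functional. Moreover, one relation of $\A$ has full support and all the others are binary.
\end{restatable}

Thus a dichotomy for all symmetric vs.~functional templates would give one for all PCSPs. The same is true of a solution to the first open problem of~\cite{NZ24}, which asks for a classification of all functional $\B$.

Several ideas below come from earlier work. From~\cite{NZ24} we take the pigeonhole argument for finding coordinates that do not affect a polymorphism, the plan of separating hard from easy cases by counting disjoint sets of coordinates, and the reduction to connected components. \Cref{lem:term} is a version of the term condition of commutator theory~\cite{FM87}, and bounded degree is modelled on Reed--Muller codes and supernilpotent algebras~\cite{AM10}. The link between low-degree polynomials and nilpotent groups~\cite{BST90}, and the use of Ramsey's theorem to obtain a neutral letter~\cite{BS95}, are familiar from the theory of programs over monoids.

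\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\ldots,n\}$ and $\mathbb N=\{0,1,\ldots\}$. All structures are finite, with finitely many relations.

\paragraph{Structures and PCSPs}
The structure $\A$ has domain $A$ and a relation $R^\A$ for each symbol $R$. A \emph{homomorphism} is a map between domains that preserves every relation. A \emph{template} is a pair $(\A,\B)$ with $\A\to\B$. A structure is symmetric, or functional, if all its relations are. In a product of structures, a tuple belongs to a relation if it does so in each factor. We call $\PCSP(\A,\B)$ \emph{finitely tractable} if $\A\to\E\to\B$ for a finite $\E$ with $\CSP(\E)$ in P. An algorithm for $\CSP(\E)$ then solves $\PCSP(\A,\B)$.

\paragraph{Polymorphisms and minions}
A \emph{polymorphism} is a homomorphism $f:\A^V\to\B$, where $V$ is a nonempty finite set of \emph{coordinates}. For $\pi:V\to W$, the \emph{minor} $f^\pi(x)=f(x\circ\pi)$ is again a polymorphism. A \emph{subminion} of the set $\Pol(\A,\B)$ of all polymorphisms is a nonempty subset closed under minors. A \emph{chain} is a sequence $f_0,\ldots,f_\ell$ with maps $\pi_{i-1,i}$ such that $f_i=f_{i-1}^{\pi_{i-1,i}}$. We write $\pi_{i,j}$ for the composite maps.

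\begin{theorem}[\cite{BWZ21}]\label{thm:chain}
Fix $C,\ell\in\mathbb N$. Suppose each $f\in\Pol(\A,\B)$ is assigned a set $\sel(f)$ of at most $C$ of its coordinates, so that every chain $f_0,\ldots,f_\ell$ has $i<j$ with $\pi_{i,j}(\sel(f_i))\cap\sel(f_j)\neq\emptyset$. Then $\PCSP(\A,\B)$ is NP-hard.
\end{theorem}

An operation of odd arity is \emph{alternating} if it is invariant under parity-preserving permutations of its coordinates and, when its last two arguments are equal, does not depend on their common value.

\begin{theorem}[\cite{BBKO21}]\label{thm:aip}
$\AIP$ solves $\PCSP(\A,\B)$ exactly when $(\A,\B)$ has an alternating polymorphism of every odd arity.
\end{theorem}

\paragraph{Coset structures}
For $d\geq1$ and $m\geq2$, let $\V_{d,m}$ be the variety of groups that are nilpotent of class at most $d$ and have exponent dividing $m$. Let $F(X)$ be its free group on a finite set $X$. This group is finite, as is every finitely generated nilpotent group of finite exponent. We regard $X$ as a subset of $F(X)$.

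The \emph{coset structure} $\HH=\HH_{d,m}(\A)$ has domain
\[
H=\{a_1\cdots a_N\mid a_i\in A,\ N\equiv1\bmod m\}\subseteq F(A).
\]
The relation $R^\HH$ consists of all coordinatewise products of $N\equiv1\bmod m$ tuples of $R^\A$. The inclusion is a homomorphism $\A\to\HH$. The Mal'tsev operation $xy^{-1}z=xy^{m-1}z$ preserves $H$ and every $R^\HH$, so $\CSP(\HH)$ is in P~\cite{FV98,BD06}.

\paragraph{Limits}
For a tuple of sets $J=(J_1,\ldots,J_k)$, write $|J|=(|J_1|,\ldots,|J_k|)$.

\begin{lemma}\label{lem:ramsey}
Fix $k\geq1$ and finite sets $C_\va$ for $\va\in\mathbb N^k$. For each $n\geq1$, let $\chi_n$ give every $k$-tuple $J$ of subsets of $[n]$ a colour in $C_{|J|}$. Then there is a family $(c_\va)_{\va\in\mathbb N^k}$, called a \emph{limit} of the $\chi_n$, with the following property. For every $N$ there are $n$ and $N$-element sets $I_1,\ldots,I_k\subseteq[n]$ such that $\chi_n(J)=c_{|J|}$ whenever $J_i\subseteq I_i$ for all $i$.
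\end{lemma}
\begin{proof}
For fixed $N$, apply the product Ramsey theorem~\cite{GRS90} once for each $\va\in\{0,\ldots,N\}^k$. This gives a suitable family indexed by $\{0,\ldots,N\}^k$. There are finitely many such families, and one that works for $N+1$ restricts to one that works for $N$. K\H{o}nig's lemma finishes the proof.
\end{proof}

\section{Bounded degree}\label{sec:degree}

In this section we define bounded degree, verify it for two classes of templates, and show how it gives rise to nilpotent groups.

\begin{definition}
A \emph{slice} of $(\A,\B)$ is a function $A^n\to B$ obtained from a polymorphism by fixing some (possibly none) of its arguments to constants. The template has \emph{degree at most $d$}, where $d\geq1$, if any two $n$-ary slices that agree on some Hamming ball of radius $d$ in $A^n$ are equal. It has \emph{bounded degree} if this holds for some $d$.
\end{definition}

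Slices are closed under taking minors and under fixing further arguments.

\subsection{Functional relations}

Call a symbol $R$ \emph{good} if it has arity at least 3, $R^\A$ is symmetric with full support, and $R^\B$ is functional. Write $a\sim_Rb$ if some tuple of $R^\A$ starts with $(a,b)$. This is a graph on $A$, possibly with loops.

\begin{lemma}\label{lem:term}
Let $R$ be good, and let $f$ be a slice whose coordinates are split into sets $S$ and $T$. Let $a,b\in A^S$ satisfy $a_i\sim_Rb_i$ for all $i$. Let $u,v\in A^T$ be such that $u_i$ and $v_i$ lie in the same component of $\sim_R$ for all $i$. If $f(a,u)=f(b,u)$, then $f(a,v)=f(b,v)$.
\end{lemma}
\begin{proof}
By moving the fixed arguments into $u$ and $v$, we may assume that $f$ is a polymorphism. First suppose that $u_i\sim_Rv_i$ for all $i$. Choose $c_3,\ldots,c_r\in A^S$ and $w_3,\ldots,w_r\in A^T$ so that $(a,b,c_3,\ldots,c_r)$ and $(u,v,w_3,\ldots,w_r)$ lie in $R^\A$ coordinatewise. By symmetry, $R^\B$ contains both
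\[
(f(a,u),f(b,v),f(c_3,w_3),\ldots,f(c_r,w_r))\quad\text{and}\quad(f(b,u),f(a,v),f(c_3,w_3),\ldots,f(c_r,w_r)).
\]
These agree outside the second position, so functionality gives $f(b,v)=f(a,v)$.

Since $r\geq3$ and the support is full, every element lies on closed walks of lengths 2 and 3. So in general there are walks of one common length from each $u_i$ to $v_i$. Apply the first case along these walks.
\end{proof}

\begin{proposition}\label{prop:good}
Suppose $R_1,\ldots,R_k$ are good, and the union of the graphs $\sim_{R_j}$ is connected. Then $(\A,\B)$ has degree at most $k|B|$, whatever its other relations are.
\end{proposition}
\begin{proof}
Let slices $f$ and $g$ agree on the ball of radius $k|B|$ around $a$. We show $f(x)=g(x)$ by induction on the sum of the distances from $x_i$ to $a_i$ in the union graph. We may assume that $x$ is outside the ball.

Whenever $x_i\neq a_i$, choose a neighbour $x_i'$ of $x_i$ that is closer to $a_i$. There are $j$ and distinct coordinates $i_0,\ldots,i_{|B|}$ at which $x_i\sim_{R_j}x'_i$. For $0\leq t\leq|B|$, obtain $x^t$ from $x$ by replacing $x_i$ with $x_i'$ at $i_0,\ldots,i_t$. By the pigeonhole principle, $f(x^s)=f(x^t)$ for some $s<t$. By induction, also $g(x^s)=g(x^t)$.

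Obtain $y$ from $x$ by making the replacements only on $S=\{i_{s+1},\ldots,i_t\}$. \Cref{lem:term} for $R_j$ gives $f(x)=f(y)$ and $g(x)=g(y)$. Finally, $f(y)=g(y)$ by induction.
\end{proof}

\subsection{Additivity and dependency}

We recall the definitions from~\cite{NZ24}. For a polymorphism $f$ and a set $S$ of its coordinates, let $f^p(S)\in B^{A\times A}$ be the matrix whose $(a,b)$ entry is the value of $f$ on the tuple that is $b$ on $S$ and $a$ elsewhere. A template is \emph{additive} if some operation $+$ satisfies $f^p(S)+f^p(T)=f^p(S\cup T)$ for all $f$ and all disjoint $S,T$. It is \emph{dependent} if one fixed map recovers $f(x)$, for all $f$ and $x$, from the values $f(\alpha\circ x)$, where $\alpha:A\to A$ ranges over the maps with at most two values.

\begin{definition}
A set $T$ of coordinates is \emph{null} for $f$ if $f(x)=f(y)$ whenever $x$ and $y$ are each constant on $T$ and agree outside $T$. A template is \emph{cancellative} if $f^p(T)=f^p(\emptyset)$ always implies that $T$ is null for $f$.
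\end{definition}

\begin{proposition}\label{prop:additive}
An additive and dependent template is cancellative and has bounded degree.
\end{proposition}
\begin{proof}
Suppose $f^p(T)=f^p(\emptyset)$. By additivity, $f^p(U\cup T)=f^p(U)$ for every $U$ disjoint from $T$. So if $x,y$ are constant on $T$ and agree elsewhere, then $f(\alpha\circ x)=f(\alpha\circ y)$ for every $\alpha$ with at most two values. Dependency gives $f(x)=f(y)$. Thus the template is cancellative.

Next suppose $f^p(S\cup T)=f^p(S)$, with $S,T$ disjoint. Complementing a set transposes its matrix, so
\[
f^p(\overline T)=f^p(\overline{S\cup T})+f^p(S)=f^p(\overline S)+f^p(S)=f^p(\overline\emptyset).
\]
Hence $f^p(T)=f^p(\emptyset)$, and $T$ is null.

Put $D=|B|^{2|A|^2}$. Consider slices of polymorphisms $f$ and $g$ that agree on the ball of radius $|A|^2D$ around $a$, and take $x$ outside this ball. There are $D$ coordinates with the same pair $(a_i,x_i)$, where $a_i\neq x_i$. Two of the $D+1$ initial segments of these coordinates have the same value under $(f^p,g^p)$. Their difference is therefore null for both $f$ and $g$. Resetting $x$ to $a$ on this difference changes neither slice and brings $x$ closer to $a$. By induction, the slices agree at $x$.
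\end{proof}

\subsection{Word functions}

\begin{definition}
Let $\Sigma=A^L$. A map $\varphi:\Sigma^*\to B$ is a \emph{word function} if its restriction to each $\Sigma^n$ is a slice, and there is a letter $\beta\in\Sigma$, the \emph{blank}, whose insertion anywhere in a word does not change the value of $\varphi$.
\end{definition}

The next lemma fixes the integer $m$ of \Cref{thm:degree}. It is important that $m$ does not depend on $L$.

\begin{lemma}\label{lem:word}
Let $(\A,\B)$ have degree at most $d$. There is $m\geq2$, depending only on $|A|$, $|B|$ and $d$, such that every word function factors through a monoid homomorphism from $\Sigma^*$ to a group in $\V_{d,m}$. In particular, for any finite $X$ and $\iota:X\to\Sigma$, the value $\varphi(\iota(x_1)\cdots\iota(x_n))$ depends only on the product $x_1\cdots x_n$ in $F(X)$.
\end{lemma}
\begin{proof}
Write $u\equiv v$ if $\varphi(sut)=\varphi(svt)$ for all $s,t\in\Sigma^*$. Then $\varphi$ factors through the monoid $\Gamma=\Sigma^*/{\equiv}$. We study $\Gamma$ in four steps.

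\begin{description}
\item[Size.] Suppose $\varphi(sut)=\varphi(svt)$ whenever $|s|,|t|\leq d$. For arbitrary fixed lengths of $s$ and $t$, both sides are slices in $(s,t)$. Deleting blanks shows that they agree on the ball of radius $d$ around the all-blank point. Hence $u\equiv v$. So $|\Gamma|$ is bounded in terms of $|\Sigma|$, $|B|$ and $d$.

\item[Identities.] Let $P,Q$ be words in variables $\xi_0,\ldots,\xi_d$ and constants from $\Gamma$, and let $g\in\Gamma$. Suppose $P=Q$ under every substitution in which some $\xi_i$ equals $g$. We claim that $P=Q$ under every substitution. Padding with blanks, represent all elements of $\Gamma$ by words of one length $N$, with $g$ represented by $u$. For fixed $s,t$, the maps $\varphi(sP(u_0,\ldots,u_d)t)$ and $\varphi(sQ(u_0,\ldots,u_d)t)$ are slices on $(\Sigma^N)^{d+1}$. In the ball of radius $d$ around $(u,\ldots,u)$ some $u_i$ equals $u$, so they agree there. Hence they agree everywhere.

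\item[Nilpotent group.] Choose $\omega\geq1$ so that every $\omega$-th power in $\Gamma$ is idempotent. Recall that the minimal ideal $I$ of a finite monoid contains an idempotent $e$, and that $p\Gamma p$ is a group with identity $p$ for each idempotent $p\in I$~\cite{Howie95}. Put $P=(\xi_0\cdots\xi_d)^\omega$ and $Q=(PeP)^\omega$. If some $\xi_i=e$, then $P$ is an idempotent of $I$ and $Q$ is an idempotent of the group $P\Gamma P$, so $P=Q$. Thus $P=Q$ always. Setting every $\xi_i=1$ gives $1=e$, so $\Gamma=e\Gamma e$ is a group. Now take $P$ to be the iterated commutator $[\xi_0,\ldots,\xi_d]$, with inverses written as positive powers, and take $Q=g=1$. This shows that $\Gamma$ has class at most $d$.

\item[Exponent.] Let $M\geq2$ be the bound from the first step for the alphabet $\Sigma'=A^{A\times A}$, and put $m=M!$. Fix $s,u,t\in\Sigma^*$. View $u$ and $b=\beta^{|u|}$ as tuples over $A$. For $\alpha\in\Sigma'$, let $\kappa(\alpha)\in\Sigma^{|u|}$ have entries $\alpha(b_j,u_j)$. Then
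\[
\alpha_1\cdots\alpha_n\mapsto\varphi(s\,\kappa(\alpha_1)\cdots\kappa(\alpha_n)\,t)
\]
is a word function over $\Sigma'$, whose blank is the first projection. Its group has order at most $M$, and $\kappa$ sends the second projection to $u$. Hence $\varphi(su^mt)=\varphi(st)$.
\end{description}
Thus $\Gamma\in\V_{d,m}$. The last assertion holds because $\iota$ induces a homomorphism $F(X)\to\Gamma$.
\end{proof}

\section{Dichotomy}\label{sec:dichotomy}

This section proves the following result.

\thmdegree*

We first derive \Cref{thm:main} and the three corollaries from it.

\thmmain*

\begin{proof}
We may assume that $\A$ is connected. Indeed, if $\PCSP(\A_i,\B)$ is NP-hard for a component $\A_i$, then so is $\PCSP(\A,\B)$. If instead $\A_i\to\E_i\to\B$ with $\CSP(\E_i)$ in P for every $i$, then the disjoint union of the $\E_i$ witnesses finite tractability, since each component of an instance can be treated separately.

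For a possibly empty sequence $\pi$ of binary symbols, let $\pi^\A$ and $\pi^\B$ be the composite relations. Every element of $A$ has a successor and a predecessor in $\pi^\A$, while $\pi^\B$ is an injective partial function. Let $Q$ be a symbol of arity $r\geq3$, or the ternary equality relation, and define
\[
Q_\pi(x_1,\ldots,x_r)\iff\exists y_1\cdots y_r\ \ Q(y_1,\ldots,y_r)\wedge\bigwedge_i\pi(x_i,y_i).
\]
Each $Q_\pi$ is good, and only finitely many distinct pairs $(Q_\pi^\A,Q_\pi^\B)$ arise. Call the components of the union of the graphs $\sim_{Q_\pi}$ \emph{classes}.

Let $P$ be a binary symbol. If $a\sim_{Q_\pi}b$ and $(a',a),(b',b)\in P^\A$, then $a'\sim_{Q_{P\pi}}b'$ by full support. This includes the case $a=b$, by ternary equality. So $P$ induces an involution on the classes. Fix a class $C$. As $\A$ is connected, for every class $D$ some sequence $\pi_D$ takes $C$ to $D$. For each $a\in D$, choose $c_a\in C$ with $(c_a,a)\in\pi_D^\A$.

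We define a template $(\A',\B')$ with domains $C$ and $B$. Its relations are the $Q_\pi$ and, for each original symbol $R$ and each tuple of classes $\vD=(D_1,\ldots,D_r)$, the relation
\[
R_\vD(x_1,\ldots,x_r)\iff\exists y_1\cdots y_r\ \ R(y_1,\ldots,y_r)\wedge\bigwedge_i\pi_{D_i}(x_i,y_i).
\]
In $\B'$ these formulas are evaluated in $\B$. In $\A'$ they are evaluated in $\A$ and then restricted to $C$. By \Cref{prop:good}, $(\A',\B')$ has bounded degree. Replacing constraints by their defining formulas reduces $\PCSP(\A',\B')$ to $\PCSP(\A,\B)$. So by \Cref{thm:degree}, either $\PCSP(\A,\B)$ is NP-hard, or there is $h:\HH\to\B'$ for a coset structure $\HH$ of $\A'$.

In the latter case, let $\E$ consist of the pairs $(e,D)$ with $e\in H$ and $D$ a class. Put $((e_1,D_1),\ldots,(e_r,D_r))$ in $R^\E$ if $(e_1,\ldots,e_r)\in R_\vD^\HH$. Sending $a\in D$ to $(c_a,D)$ is a homomorphism $\A\to\E$. Sending $(e,D)$ to $\pi_D^\B(h(e))$, or to an arbitrary element if this is undefined, is a homomorphism $\E\to\B$.

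Finally, $R_\vD^\HH$ is empty unless $R^\A$ meets $D_1\times\cdots\times D_r$. So in a connected instance of $\CSP(\E)$, the class of one variable forces the classes of all the others. We try each choice, propagate it, and solve the remaining instance of $\CSP(\HH)$.
\end{proof}

\corone*

\begin{proof}
If the relation of $\A$ is empty, take $\E=\A$. Otherwise, delete the elements that occur in no tuple. The result is homomorphically equivalent to $\A$, and \Cref{thm:main} applies to it.
\end{proof}

For the other two corollaries we need to recover $\AIP$.

\begin{lemma}\label{lem:aip}
If $(\A,\B)$ is cancellative and $h:\HH_{d,m}(\A)\to\B$, then $\AIP$ solves $\PCSP(\A,\B)$.
\end{lemma}
\begin{proof}
For odd $n$, let $f_n(x)=h(x_1x_2^{-1}x_3\cdots x_{n-1}^{-1}x_n)$. This is a polymorphism, and two equal final arguments cancel. Let $T$ consist of one odd and one even coordinate. If $x$ is $b$ on $T$ and $a$ elsewhere, then the product equals $a$. So $f_n^p(T)=f_n^p(\emptyset)$, and $T$ is null.

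Let $i,j$ have the same parity, with $x_i=a$ and $x_j=b$. Pass to $f_{n+2}$ by appending two copies of $a$, and let $k$ be the new coordinate of parity opposite to $i$. Change coordinates $i,k$ from $a$ to $b$. Then change coordinates $j,k$ from $b$ to $a$. Neither step changes the value. Removing the appended pair leaves $x$ with $x_i$ and $x_j$ swapped. Thus $f_n$ is alternating, and \Cref{thm:aip} applies.
\end{proof}

\corconn*

\begin{proof}
The template has bounded degree by \Cref{prop:good}. Suppose $f^p(T)=f^p(\emptyset)$ and $a\sim_Rb$. Changing the value on $T$ from $a$ to $b$ does not affect $f$ when all other arguments are $a$. By \Cref{lem:term}, it does not affect $f$ for any other arguments. By connectedness, $T$ is null. So the template is cancellative, and we conclude by \Cref{thm:degree} and \Cref{lem:aip}.
\end{proof}

\corold*

\begin{proof}
Combine \Cref{prop:additive}, \Cref{thm:degree} and \Cref{lem:aip}.
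\end{proof}

\begin{example}\label{ex:five}
Let $\A$ be the 5-uniform hypergraph with three edges that share one vertex $o$ and are otherwise disjoint. Its relation contains all orderings of the edges. Let $Z\subseteq A^3$ contain the triples with two entries in a common edge. A tuple in the relation of $\A^3$ uses one edge in each of the three coordinates. If two of these edges coincide, all five of its members lie in $Z$. Otherwise only the members containing $o$ do, and there are at most three of these.

It follows that gluing two copies of $\A^3$ along $Z$ gives a functional structure $\B$. Indeed, tuples from different copies that agree in four positions lie entirely in $Z$, and hence in one copy. The two inclusions $\A^3\to\B$ are distinct polymorphisms that agree on all triples with at most two values. So $(\A,\B)$ is not dependent, although it has bounded degree by \Cref{prop:good}.
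\end{example}

\begin{example}\label{ex:dihedral}
Let $\A=\B$ have domain $\Z_2^3$. For $i\in\{1,2\}$, let $R_i$ contain the 4-tuples that sum to zero and whose members share their $i$-th entry. Add all singleton unary relations, and the graph of the involution $\sigma(a,b,c)=(b,a,c+ab)$. This template satisfies the hypotheses of \Cref{thm:main} and \Cref{prop:good}. It is tractable, since every relation is a coset in a power of the dihedral group with product $(a+a',b+b',c+c'+ab')$. (Zhuk~\cite{Zhuk25} uses this group to defeat stronger relaxations than $\AIP$.)

Suppose $f$ is a ternary alternating polymorphism. Put $p=(1,0,0)$, $q=(0,1,0)$ and $u=f(p,0,q)$. Then $\sigma(u)=f(q,0,p)=u$, which forces $u_1=0$. But $(q,q,0,0)\in R_1$, so $u$ has the same first entry as $f(p,0,0)=f(p,p,p)=p$, a contradiction. Hence $\AIP$ fails, and ``nilpotent'' cannot be replaced by ``Abelian'' in the coset structures of \Cref{thm:degree}.
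\end{example}

We now turn to \Cref{thm:degree}. For the rest of the section, $(\A,\B)$ has degree at most $d$, the integer $m$ is given by \Cref{lem:word}, and $\HH=\HH_{d,m}(\A)$.

\begin{definition}
Let $p$ be a polymorphism of arity $s$. An \emph{$n$-fold replica} of $p$ is a polymorphism $q(x^1,\ldots,x^n;z)$, with $x^j\in A^s$ and $z\in A$, such that for each $j$ we have $q(x^1,\ldots,x^n;z)=p(x^j)$ whenever $x^l=(z,\ldots,z)$ for all $l\neq j$. A subminion is \emph{replicating} if it contains an $n$-fold replica of each of its members, for every $n$.
\end{definition}

\begin{theorem}\label{thm:easy}
If $\Pol(\A,\B)$ has a replicating subminion, then $\HH\to\B$.
\end{theorem}

\begin{theorem}\label{thm:hard}
If $\Pol(\A,\B)$ has no replicating subminion, then $\PCSP(\A,\B)$ is NP-hard.
\end{theorem}

Together these two theorems give \Cref{thm:degree}.

\subsection{\texorpdfstring{Proof of \Cref{thm:easy}}{Tractability}}

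Fix a replicating subminion $\N$. The replicas give us maps to $\B$ whose arguments lie in $\HH$, except for one argument $z$ that lies in $\A$. The difficulty is to remove $z$. We will show that changing $z$ has the same effect as multiplying by an element of a nilpotent group. We then push this element down the derived series until it is trivial.

\begin{lemma}\label{lem:tree}
For each $k\geq1$ there is a homomorphism $\Phi_k:\A\times\HH^k\to\B$ with the following property. For $j\in[k]$, the value $\Phi_k(w_0,\ldots,w_k)$ does not depend on $w_0,\ldots,w_{j-1}$ as long as $w_0,\ldots,w_j\in A$.
\end{lemma}
\begin{proof}
For $\va=(a_1,\ldots,a_k)$, let $T(\va)$ be the tree of sequences $(j_1,\ldots,j_i)$ with $0\leq i\leq k$ and $j_l\in[a_l]$. For sets $J_l\subseteq[a_l]$, let $\rho_J$ send each node to its longest prefix whose $l$-th entry lies in $J_l$ for all $l$. We identify the image with $T(|J|)$ using the increasing bijections $J_l\to[|J_l|]$. If $f$ has coordinate set $T(\va)$, write $f^J$ for its minor under $\rho_J$.

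Fix $n$. Let $t_0\in\N$ be unary, and let $t_{i+1}\in\N$ be an $n$-fold replica of $t_i$. We regard the coordinate $z$ of $t_{i+1}$ as a root, and its $n$ blocks as the subtrees below the root. So $t_k$ has coordinate set $T(n,\ldots,n)$. Put $\chi_n(J)=t_k^J$, and let $(c_\va)$ be a limit of these colourings. Each $c_\va$ is a polymorphism with coordinate set $T(\va)$, and the following hold.
\begin{enumerate}
\item[(a)] $c_\va^J=c_{|J|}$. This is because the maps $\rho_J$ compose.
\item[(b)] If $a_1=\cdots=a_j=1$, then $c_\va$ ignores the nodes of depth less than $j$. Indeed, if $|J_1|=1$, then an assignment pulled back along $\rho_J$ equals its root value outside one subtree. So $t_k$ takes the value of $t_{k-1}$ on that subtree. Repeat this argument $j$ times.
\end{enumerate}

For $z\in A$ and nonempty words $u_1,\ldots,u_k$ over $A$, let $\Phi_k(z,u_1,\ldots,u_k)$ be the value of $c_{(|u_1|,\ldots,|u_k|)}$ on the following assignment. The root gets $z$, and the node $(j_1,\ldots,j_i)$ gets the $j_i$-th letter of $u_i$. For fixed lengths, this is a polymorphism in $z$ and the letters.

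We claim that the value depends on $u_i$ only through its product in $F(A)$. Fix $z$ and the other words, and hence the assignment at depths less than $i$. The nodes of depth at least $i$ split into $a_i$ blocks according to $j_i$. Deleting the entry $j_i$ identifies each block with a set $W$ that does not depend on $a_i$. Allowing arbitrary assignments on the blocks, and any $a_i\geq0$, we get a map $\varphi:(A^W)^*\to B$ whose restrictions are slices. Let $\beta\in A^W$ give each node the value of its ancestor at depth $i-1$. By (a), $\beta$ is a blank for $\varphi$. In the assignment that defines $\Phi_k$, the $j$-th block is a fixed function of the $j$-th letter of $u_i$. So the claim follows from \Cref{lem:word}.

Thus $\Phi_k$ is well defined on $A\times H^k$. It is a homomorphism, because tuples of $R^\HH$ are products of tuples of $R^\A$. Representing elements of $A$ by one-letter words, (b) gives the stated property.
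\end{proof}

\begin{lemma}\label{lem:paths}
There are homomorphisms $\Psi:\A\times\HH^t\to\B$, one for each $t\geq0$, such that
\begin{enumerate}
\item[(i)] deleting an argument equal to the preceding one does not change the value of $\Psi$, and
\item[(ii)] $\Psi(z,y,s_2,\ldots,s_t)=\Psi(y,s_2,\ldots,s_t)$ for all $z,y\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $J=\{j_1<\cdots<j_t\}\subseteq[n]$, put $j_0=0$ and $j_{t+1}=n+1$. Let $\chi_n(J)$ be the homomorphism $(s_0,\ldots,s_t)\mapsto\Phi_n(w_0,\ldots,w_n)$, where $w_l=s_i$ for $j_i\leq l<j_{i+1}$. Let $\Psi$ be a limit of these colourings. If $s_i=s_{i-1}$, then removing $j_i$ from $J$ does not change $(w_0,\ldots,w_n)$. This gives (i). If $s_1\in A$, then the value does not depend on $s_0$, by \Cref{lem:tree} with $j=j_1$. So we may set $s_0=s_1$, and (ii) follows from (i).
\end{proof}

For a suitable $N\equiv1\bmod m$, the product map $\A^N\to\HH$ is a surjective homomorphism. Composing $\Psi$ with it gives polymorphisms. So \Cref{lem:word} also applies to maps on words over $H$ or $H^2$ that have a blank and are obtained from $\Psi$ by fixing and identifying arguments.

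Let $K=F(A\times A)$, with derived series $K_0=K$ and $K_{i+1}=[K_i,K_i]$. Let $\K$ be the structure on $K$ in which $R^\K$ is the subgroup of $K^r$ generated by the tuples $((a_1,b_1),\ldots,(a_r,b_r))$ with $a,b\in R^\A$.

\begin{lemma}\label{lem:descend}
For each $i\geq0$ there are homomorphisms $\Theta:\A\times\HH\times\K\to\B$ and $\lambda:\A\times\A\times\HH\to\K$ such that $\lambda$ takes values in $K_i$ and, for all $z,y\in A$, $w\in H$ and $g\in K$,
\begin{equation}\label{eq:move}
\Theta(y,w,g)=\Theta(z,w,\lambda(z,y,w)\,g).
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $i$.

\emph{Base case.} For $z\in A$ and $w\in H$, consider the map
\[
(a_1,b_1)\cdots(a_n,b_n)\mapsto\Psi(z,w,a_1,b_1,w,a_2,b_2,w,\ldots,a_n,b_n,w)
\]
on words over $H^2$. By \Cref{lem:paths}(i), it has the blank $(w,w)$. By \Cref{lem:word}, on words over $A\times A$ it depends only on the product $g\in K$. Call its value $\Theta(z,w,g)$. As $K$ is finite, each tuple of $R^\K$ is a product of generating tuples. Hence $\Theta$ is a homomorphism.

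Likewise, for any fixed sequence $\tau$ over $H$, the map $s_1\cdots s_n\mapsto\Psi(z,s_1,z,\ldots,s_n,z,\tau)$ has the blank $z$. Apply \Cref{lem:word} to the word $w^m$. Writing $\langle w,z\rangle^m$ for $m$ repetitions of $w,z$, we get
\begin{equation}\label{eq:loop}
\Psi(z,\langle w,z\rangle^m,\tau)=\Psi(z,\tau).
\end{equation}
Put $\lambda(z,y,w)=(z,z)^{m-1}(z,y)\in K$, which defines a homomorphism to $\K$. Write $g=(a_1,b_1)\cdots(a_n,b_n)$, and let $\gamma$ be the sequence $a_1,b_1,w,\ldots,a_n,b_n,w$. By \Cref{lem:paths}(i), \eqref{eq:loop} and \Cref{lem:paths}(ii), in this order,
\[
\Theta(z,w,\lambda(z,y,w)g)=\Psi(z,\langle w,z\rangle^m,y,w,\gamma)=\Psi(z,y,w,\gamma)=\Psi(y,w,\gamma)=\Theta(y,w,g).
\]

\emph{Inductive step.} Let $\Theta,\lambda$ work for $i$. We suppress the argument $w$ of $\lambda$ and of the maps defined below. Write $w=x_1\cdots x_N$, with $x_j\in A$ and $N\equiv1\bmod m$, and put
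\[
t(z)=\prod_{j=1}^N\lambda(z,x_j),\qquad
\delta(z,y)=\prod_{j=1}^N\bigl(\lambda(z,y)\lambda(y,x_j)\lambda(z,x_j)^{-1}\bigr).
\]
Each is the image of $w$ under a group homomorphism $F(A)\to K$, since $K\in\V_{d,m}$. So neither depends on how $w$ is written. Define
\[
\Theta'(z,w,g)=\Theta(z,w,t(z)g),\qquad
\lambda'(z,y)=t(z)^{-1}\delta(z,y)^{-1}\lambda(z,y)\,t(y).
\]
A tuple of $R^\HH$ is a product of tuples of $R^\A$, and $R^\K$ is a subgroup. Hence $t$, $\delta$, $\lambda'$ and $\Theta'$ are homomorphisms of structures.

Three uses of \eqref{eq:move} give, for every $x\in A$,
\[
\Theta(z,w,\lambda(z,y)\lambda(y,x)\lambda(z,x)^{-1}g)=\Theta(x,w,\lambda(z,x)^{-1}g)=\Theta(z,w,g).
\]
Thus $\Theta(z,w,\cdot)$ is invariant under left multiplication by $\delta(z,y)$ and by its inverse. Consequently,
\[
\Theta'(z,w,\lambda'(z,y)g)=\Theta(z,w,\lambda(z,y)t(y)g)=\Theta(y,w,t(y)g)=\Theta'(y,w,g).
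\]
Finally, work in the Abelian group $K_i/K_{i+1}$, written additively. There $\delta(z,y)=N\lambda(z,y)+t(y)-t(z)$, and so $\lambda'(z,y)=(1-N)\lambda(z,y)=0$. Hence $\lambda'$ takes values in $K_{i+1}$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:easy}]
As $K$ has class at most $d$, the group $K_d$ is trivial. Apply \Cref{lem:descend} with $i=d$. By \eqref{eq:move}, the value $h(w)=\Theta(z,w,1)$ does not depend on $z$. Take $(w_1,\ldots,w_r)\in R^\HH$. Then $R^\A$ contains some tuple $(z_1,\ldots,z_r)$, and $(1,\ldots,1)\in R^\K$. So the values $h(w_j)=\Theta(z_j,w_j,1)$ form a tuple of $R^\B$.
\end{proof}

\subsection{\texorpdfstring{Proof of \Cref{thm:hard}}{Hardness}}

Let $f$ be a polymorphism with coordinate set $V$, and let $\pi:U\to[s]$ for some $U\subseteq V$. For $x\in A^s$ and $z\in A$, let $x^{\pi,z}\in A^V$ equal $x\circ\pi$ on $U$ and $z$ elsewhere. We call $\pi$ a \emph{copy} of $p$ in $f$ if $f(x^{\pi,z})=p(x)$ for all $x$ and $z$. Its \emph{size} is $|U|$, and copies are \emph{disjoint} if their domains are. We will use two immediate facts.
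\begin{itemize}
\item A copy $\pi$ of $p$ in $f^\rho$ gives a copy $\pi\circ\rho$ of $p$ in $f$, with domain $\rho^{-1}(U)$.
\item If $f$ has $n$ disjoint copies of $p$, then some minor of $f$ is an $n$-fold replica of $p$.
\end{itemize}

\begin{lemma}\label{lem:small}
For each $s$ there is $C_s$ such that every $s$-ary minor of a polymorphism $f$ has a copy in $f$ of size at most $C_s$.
\end{lemma}
\begin{proof}
The minor $f^\pi$ has the copy $\pi$, so it has a copy of minimum size. Suppose these minimum sizes are unbounded. Then there is $i\in[s]$ such that, for every $n$, some minimum copy $\pi$ in some $f$ has $|\pi^{-1}(i)|\geq n$. Identify $n$ of these coordinates with $[n]$. For $J\subseteq[n]$, let $\chi_n(J)$ be the polymorphism that sends $(x,z,y_1,\ldots,y_{|J|})$ to the value of $f$ on $x^{\pi,z}$ with the coordinates in $J$ overwritten, in order, by $y_1,\ldots,y_{|J|}$.

Let $(c_a)$ be a limit. For fixed $x$ and $z$, the map $y_1\cdots y_a\mapsto c_a(x,z,y_1,\ldots,y_a)$ is a word function with blank $x_i$. By \Cref{lem:word}, $c_m(x,z,z,\ldots,z)=c_0(x,z)$ for all $x,z$. Choose $n$ and $J$ with $\chi_n(J)=c_m$ and $\chi_n(\emptyset)=c_0$. Deleting $J$ from the domain of the corresponding $\pi$ gives a smaller copy, a contradiction.
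\end{proof}

Call $f$ \emph{$L$-rich} if each of its minors of arity at most $L$ has $L$ disjoint copies in $f$.

\begin{lemma}\label{lem:rich}
If there is an $L$-rich polymorphism $f_L$ for every $L$, then there is a replicating subminion.
\end{lemma}
\begin{proof}
There are finitely many polymorphisms of each arity. So we can pass to a subsequence along which, for every $s$, the set of $s$-ary minors of $f_L$ is eventually constant. These eventual sets form a subminion $\N$. Fix $p\in\N$ and $n$. For all large $L$ in the subsequence, $f_L$ has $n$ disjoint copies of $p$, and hence has an $n$-fold replica of $p$ as a minor. The arity of this replica does not depend on $L$, so for large $L$ it belongs to $\N$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:hard}]
By \Cref{lem:rich}, there is $L$ such that no polymorphism is $L$-rich. Define the \emph{type} of $f$ to be its set of minors of arity at most $L$. There are finitely many types, say $t$. For each $p$ in the type of $f$, choose a copy as in \Cref{lem:small}. Let $\sel(f)$ be the union of the domains of these copies. Its size is bounded independently of $f$.

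Consider a chain $f_0,\ldots,f_{tL}$, and suppose that $\pi_{i,j}(\sel(f_i))\cap\sel(f_j)=\emptyset$ for all $i<j$. Some $L$ members of the chain have the same type. Let $f_i$ be the first of them. As $f_j$ ranges over these $L$ members, the sets $\pi_{i,j}^{-1}(\sel(f_j))$ are pairwise disjoint, where $\pi_{i,i}$ is the identity. Each of these sets contains the domain of a copy in $f_i$ of every member of the common type. So $f_i$ is $L$-rich, a contradiction. Thus \Cref{thm:chain} applies.
\end{proof}

\section{Every PCSP is a symmetric vs.~functional PCSP}\label{sec:univ}

In this section we prove our second result.

\thmuniv*

\begin{proof}
Let $(\A_0,\B_0)$ be a template. We may assume that all its relations have one arity $r\geq2$, by repeating last entries. We may also assume that one of them, $\Eq$, consists of all constant tuples in both structures. Neither change affects the complexity.

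Put $A=A_0^r\times\{0,\ldots,r\}$. Let $B$ be the vector space over $\Z_2$ with basis $e_{i,b}$, for $i\in[r]$ and $b\in B_0$. For $b\in B_0^r$, put $\rho_i(b)=e_{i,b_i}$ for $i\in[r]$, and $\rho_0(b)=\sum_{i\in[r]}\rho_i(b)$. Note that $\rho_0$ is injective.

The first relation $S$ has arity $r+1$. In $\A$ it contains all orderings of $((t,0),\ldots,(t,r))$, for $t\in A_0^r$. In $\B$ it contains all tuples with sum zero. The other relations are, for $i\in[r]$ and each symbol $R$ of $\A_0$,
\begin{align*}
E_i^\A&=\{((t,i),(t',i))\mid t_i=t'_i\},& E_i^\B&=\{(\rho_i(b),\rho_i(b))\mid b\in B_0^r\},\\
U_R^\A&=\{((t,0),(t,0))\mid t\in R^{\A_0}\},& U_R^\B&=\{(\rho_0(b),\rho_0(b))\mid b\in R^{\B_0}\}.
\end{align*}
Both structures are symmetric, $\B$ is functional, and $S^\A$ has full support. If $h:\A_0\to\B_0$, then $(t,i)\mapsto\rho_i(h(t))$ is a homomorphism $\A\to\B$.

\emph{From $(\A_0,\B_0)$ to $(\A,\B)$.} For each variable $x$, create $x^0,\ldots,x^r$ with the constraints $S(x^0,\ldots,x^r)$, $U_\Eq(x^0,x^0)$ and $E_i(x^i,x^i)$ for $i\in[r]$. For each constraint $c=R(x_1,\ldots,x_r)$, create $c^0,\ldots,c^r$ with the constraints $S(c^0,\ldots,c^r)$, $U_R(c^0,c^0)$ and $E_i(c^i,x_i^i)$ for $i\in[r]$.

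A solution $g$ in $\A_0$ gives a solution in $\A$, namely $x^i\mapsto((g(x),\ldots,g(x)),i)$ and $c^i\mapsto((g(x_1),\ldots,g(x_r)),i)$. Conversely, a solution in $\B$ sends $x^i$ to some $e_{i,b_i}$ for each $i\in[r]$. The constraints $S$ and $U_\Eq$ force these $b_i$ to be equal, say to $b(x)$. Then $c^0$ is sent to $\rho_0(b(x_1),\ldots,b(x_r))$. By $U_R$, the map $b$ is a solution in $\B_0$.

\emph{From $(\A,\B)$ to $(\A_0,\B_0)$.} Let $\X$ be an instance. First identify $v$ with $v'$ for each constraint $U_R(v,v')$, since both structures force them to be equal. Let $[v]$ denote the component of $v$ in the hypergraph of $S$-constraints.

Form a linear system over $\Z_2$ with an unknown vector $\mu(v)=(\mu_0(v),\ldots,\mu_r(v))$ for each variable $v$. The vectors in each $S$-constraint must sum to the all-ones vector. If $v$ occurs in an $E_i$-constraint, then $\mu(v)$ must be the $i$-th unit vector. If $v$ occurs in a $U_R$-constraint, then $\mu(v)$ must be the $0$-th unit vector.

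Also form an instance $\X_0$ of $\PCSP(\A_0,\B_0)$ with variables $[v]_1,\ldots,[v]_r$ for each component $[v]$. Impose $R([v]_1,\ldots,[v]_r)$ for each constraint $U_R(v,v)$, and $\Eq([v]_i,[v']_i,\ldots,[v']_i)$ for each constraint $E_i(v,v')$. We reject if the linear system has no solution, and otherwise return the answer for $\X_0$.

Suppose $v\mapsto(t(v),i(v))$ is a homomorphism $\X\to\A$. Taking $\mu(v)$ to be the $i(v)$-th unit vector solves the system. Moreover, $t$ is constant on components, so it gives a homomorphism $\X_0\to\A_0$.

Conversely, suppose $\mu$ solves the system and $\X_0\to\B_0$. Let $b[v]\in B_0^r$ list the images of $[v]_1,\ldots,[v]_r$. We claim that
\[
v\mapsto\sum_{i=0}^r\mu_i(v)\,\rho_i(b[v])
\]
is a homomorphism $\X\to\B$. The images in an $S$-constraint sum to $\sum_{i=0}^r\rho_i(b[v])=0$. For a constraint $E_i(v,v')$, the images are $\rho_i(b[v])=\rho_i(b[v'])$. For a constraint $U_R(v,v)$, the image is $\rho_0(b[v])$, and $b[v]\in R^{\B_0}$. So the reduction is correct.
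\end{proof}

\section{Conclusion}

We have classified symmetric vs.~functional PCSPs with full support, and in particular all those with one relation. Without the support assumption, the class is as rich as the class of all PCSPs. The construction in \Cref{thm:univ} uses at least four relations, which leaves a gap.

\begin{problem}
Is there a dichotomy for symmetric $\A$ and functional $\B$ with two relations of arbitrary supports?
\end{problem}

Our algorithm uses a finite group that depends on the template. Affine relaxations are known to fail on some coset problems~\cite{LP24,Zhuk25}, and $\AIP$ fails on \Cref{ex:dihedral}. This suggests the following question.

\begin{problem}
Is there one relaxation hierarchy that solves, at some finite level, every template $(\A,\B)$ with $\HH_{d,m}(\A)\to\B$ for some $d$ and $m$?
\end{problem}

\end{document}
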